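\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Paired symmetry groups and a parity criterion for rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clinch, Nixon, Schulze and Whiteley found pairs of symmetry groups on the $2$-sphere with equivalent infinitesimal rigidity properties. We describe such pairings in every dimension and, for all of their pairs except $\mathcal T_d\leftrightarrow\mathcal O$, we add a combinatorial condition to the equivalence. Specifically, we characterise generic forced-symmetric infinitesimal rigidity for every finite point group in the plane, with any action on the vertices, and for the seven infinite families of point groups on the sphere, with any action in which no vertex stabiliser reverses the axis. This includes the dihedral groups $\cC_{kv}$ with $k$ even, for which the natural sparsity counts fail and the problem was open. The missing ingredient is a parity condition on the lifts of a gain graph to a double cover, and it can be tested in deterministic polynomial time. The same method gives an exact criterion for infinitesimal rigidity under incidental symmetry for every abelian point group in the plane, including rotation groups of all orders.
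\end{abstract}

\maketitle

\section{Introduction}

When do distance constraints on a set of points determine those points locally, up to congruence, and how does the answer change if the points are arranged symmetrically? The usual model for this question is a \emph{(bar-joint) framework} $(G,p)$ in $\R^d$, where $G=(V,E)$ is a finite simple graph and $p:V\to\R^d$. To first order, the deformations of $(G,p)$ are its \emph{infinitesimal motions}, the maps $u:V\to\R^d$ with
\begin{equation}\label{eq:motion}
\langle p_i-p_j,u_i-u_j\rangle=0\qquad(ij\in E).
\end{equation}
The motions $u_i=Sp_i+y$, with $S$ skew-symmetric and $y\in\R^d$, are \emph{trivial}, and $(G,p)$ is \emph{infinitesimally rigid} if there are no others. For generic $p$ in the plane this property is decided by the counts of Pollaczek-Geiringer and Laman \cite{PG,Lam}.

Symmetric frameworks are not generic, and they lead to two problems. Under \emph{forced} symmetry only the motions that share the symmetry of the framework are admitted, whereas under \emph{incidental} symmetry all motions are. Clinch, Nixon, Schulze and Whiteley discovered that different groups can pose the same problem. They pass from one group to another by \emph{partial inversion}, which replaces half of the points in each orbit by their antipodes.

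\begin{thm}[{\cite[Theorem 5.6]{CNSW}}]\label{thm:source}
Consider two symmetric frameworks on $\bS^2$, with a free action on the vertices, that are related by partial inversion and whose groups form one of the pairs
\begin{gather*}
\cC_2\leftrightarrow\cC_s,\qquad \cC_{2k}\leftrightarrow\cC_{kh}\ (k\text{ odd}),\qquad \cC_{2k}\leftrightarrow\mathcal S_{2k}\ (k\text{ even}),\qquad \cC_{kv}\leftrightarrow\cD_k,\\
\cC_{2kv}\leftrightarrow\cD_{kd}\ (k\text{ even}),\qquad \cC_{2kv}\leftrightarrow\cD_{kh}\ (k\text{ odd}),\qquad \mathcal T_d\leftrightarrow\mathcal O.
\end{gather*}
Then one is infinitesimally rigid (resp.\ forced-symmetric infinitesimally rigid) if and only if the other is.
\end{thm}

In higher dimensions \cite{CNSW} treats groups of involutions and asks for the general picture. More importantly, Theorem~\ref{thm:source} says that two problems have the same answer without saying what the answer is, and for many of the pairs it has not been known for either group.

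For forced symmetry in the plane and free actions, sparsity counts settle the cyclic groups \cite{JKT,MT} and the dihedral groups $\cC_{kv}$ with $k$ odd \cite{JKT}. These results have counterparts on the sphere \cite{NS,CNSW}. Later work covers groups of rotations and translations \cite{Ber}, non-free actions of cyclic groups \cite{LS1}, three wallpaper groups that reverse orientation \cite{EKS}, and surface groups in the hyperbolic plane \cite{DLM}. For $\cC_{kv}$ with $k$ even, Jord\'an, Kaszanitzky and Tanigawa \cite{JKT} showed that the counts are not sufficient, and to our knowledge no characterisation has been found since (see also \cite{CNSW,DGKN}). For incidental symmetry, counts are known for $\cC_s$, $\cC_2$ and $\cC_3$ \cite{ST,LS1}, and for $\cC_4$, $\cC_6$ and $\cC_k$ with odd $k<1000$ \cite{Ike,IT,LS2}. La Porta and Schulze \cite{LS2} showed that these counts are insufficient for even $k\ge8$.

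In this paper we strengthen Theorem~\ref{thm:source} in both respects. Section~\ref{sec:pair} extends it to all dimensions and shows that the pairings arising from inversion are exactly the twists by sign characters. This step is elementary. Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:forced}, adds a combinatorial condition to the forced-symmetric equivalence for every pair except $\mathcal T_d\leftrightarrow\mathcal O$. It covers all finite point groups in the plane and allows fixed vertices. For a free dihedral action the condition is as follows: besides the familiar counts, every subgraph of the gain graph with twice as many edges as vertices must have two independent lifts to a double cover that differ on an \emph{odd} number of edges. In Section~\ref{sec:incidental} we obtain an exact criterion under incidental symmetry for all abelian groups in the plane and the groups paired with them. That criterion compares explicit cyclotomic determinants, so it is not a pure count. Both criteria can be checked by deterministic algorithms in polynomially many steps.

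The two results come from one theorem on pairs of linear forms, proved in Section~\ref{sec:forms}, and need no inductive graph constructions. Several of its ingredients are known. The factorisation of a squared length into two linear forms is used in \cite{Cap,Ber}. Bernstein \cite{Ber} solved the case in which the two factors depend on separate sets of variables, which is what happens in the absence of reflections, and Antolini, Dewar and Tanigawa \cite{ADT} reproved his theorem by the Dilworth truncation method of Lov\'asz and Yemini \cite{LY}. Comparing a direction network with its perpendicular is the approach of Whiteley \cite{Whi} and, for a single reflection, of Malestein and Theran \cite{MT}. The new step is that the determinants of these two networks can be compared by an irreducibility argument, which gives the parity condition.

\section{Rigidity of symmetric frameworks}\label{sec:back}

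\subsection{Symmetric graphs}
Throughout, a finite group $\Gamma$ acts on $G=(V,E)$ by automorphisms. We write $V_0$ and $E_0$ for the sets of vertex orbits and edge orbits, and $\Gamma_K$ for the stabiliser of a vertex or subgraph $K$. The action need not be free. A \emph{sign character} is a homomorphism $\chi:\Gamma\to\{\pm1\}$. We call it \emph{compatible} if it is trivial on $\Gamma_v$ for all $v\in V$, which is automatic for free actions.

If the action is free on $V$, choose a representative of each vertex orbit, and record the orbit of an edge $\{i,\gamma j\}$ as an edge from $i$ to $j$ with \emph{gain} $\gamma$. This gives the \emph{gain graph} $G_0=(V_0,E_0)$. The gains of the closed walks at a vertex of a connected edge set $F$ form its \emph{gain group}, and $F$ is \emph{balanced} if this group is trivial. The components of the preimage of $F$ in $G$ form one orbit, and their stabilisers are the conjugates of the gain group. See \cite{JKT} for this terminology.

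\subsection{Symmetric Euclidean and spherical frameworks}
A framework on $\bS^d$ is given by a map $p:V\to\bS^d$. Its infinitesimal motions are the maps $u:V\to\R^{d+1}$ with
\[
\langle p_i,u_j\rangle+\langle p_j,u_i\rangle=0\quad(ij\in E),\qquad \langle p_i,u_i\rangle=0\quad(i\in V),
\]
and the trivial ones are $u_i=Sp_i$ with $S$ skew-symmetric. We require the points of a framework to span $\R^d$ affinely in the Euclidean case, and to span $\R^{d+1}$ linearly in the spherical case. We also call $(G,p)$ a \emph{realisation} of $G$.

Let $\tau$ be an orthogonal representation of $\Gamma$ on the ambient vector space, not necessarily faithful. A map $x$ on $V$ is \emph{$\tau$-symmetric} if $x_{\gamma v}=\tau(\gamma)x_v$ for all $\gamma$ and $v$. A $\tau$-symmetric framework is \emph{forced rigid} (short for forced-symmetric infinitesimally rigid) if all of its $\tau$-symmetric infinitesimal motions are trivial.

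Since the points span, a trivial motion is $\tau$-symmetric exactly when $S$ commutes with $\tau$ and $y$ is fixed by $\tau$. So the dimension of the space of such motions does not depend on $p$. Both notions of rigidity are therefore conditions of maximal rank, and both persist under small symmetric perturbations. In the plane we denote this dimension by $\ell(\tau)$. It is $3$ if $\tau(\Gamma)$ is trivial, $1$ if $\tau(\Gamma)$ is $\cC_s$ or $\cC_k$, and $0$ if $\tau(\Gamma)=\cC_{kv}$, where $k\ge2$.

\subsection{Axial groups}
A representation $\tau:\Gamma\to O(d+1)$ is \emph{axial} if it preserves a line. Having chosen such a line, we write $\tau=\sigma\oplus\kappa$, where the sign character $\kappa$ is the action on the line. We call
\[
\tau_0=\kappa\sigma:\Gamma\to O(d)
\]
the \emph{Euclidean representation} of $\tau$. Every representation in $O(d)$ arises in this way, with $\kappa=1$.

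In the Schoenflies notation, the only finite subgroups of $O(3)$ that are not axial are the seven tetrahedral, octahedral and icosahedral groups. With respect to the principal axis, $\cC_k$, $\cC_{kh}$ and $\mathcal S_{2k}$ give groups of rotations of the plane. The groups $\cC_{kv}$, $\cD_k$, $\cD_{kd}$ ($k$ odd) and $\cD_{kh}$ ($k$ even) give $\cC_{kv}$. The groups $\cD_{kd}$ ($k$ even) and $\cD_{kh}$ ($k$ odd) give $\cC_{2kv}$.

\section{Group pairings in all dimensions}\label{sec:pair}

We first restate the inversion argument of \cite{SWcone,CNSW} in terms of representations. The relation between the resulting groups is classical; see \cite{CS}.

\begin{thm}\label{thm:pair}
Let $(G,p)$ be a $\tau$-symmetric framework on $\bS^d$.
\begin{itemize}
\item[(a)] If $\chi$ is a compatible sign character, then there is a map $\varepsilon:V\to\{\pm1\}$ with $\varepsilon_{\gamma v}=\chi(\gamma)\varepsilon_v$. For any such map, $(G,\varepsilon p)$ is $\chi\tau$-symmetric, and it is infinitesimally rigid (resp.\ forced rigid) if and only if $(G,p)$ is.
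\item[(b)] Suppose that $p(V)$ does not lie in the union of two mutually orthogonal proper subspaces. If $\varepsilon:V\to\{\pm1\}$ is any map such that $(G,\varepsilon p)$ is $\tau'$-symmetric, then $\tau'=\chi\tau$ and $\varepsilon_{\gamma v}=\chi(\gamma)\varepsilon_v$ for a compatible sign character $\chi$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Choose $\varepsilon$ on orbit representatives and extend it by the stated rule, which is consistent because $\chi$ is compatible. Multiplication by $\varepsilon$ is a bijection from $\tau$-symmetric maps to $\chi\tau$-symmetric maps. Replacing $(p,u)$ by $(\varepsilon p,\varepsilon u)$ multiplies the equation of an edge $ij$ by $\varepsilon_i\varepsilon_j$ and leaves the vertex equations unchanged. It also takes the trivial motion $Sp$ to $S(\varepsilon p)$.

(b) For each $\gamma$ we have $\tau(\gamma)^{-1}\tau'(\gamma)p_v=\varepsilon_v\varepsilon_{\gamma v}p_v$. Thus $p(V)$ is covered by the $1$- and $(-1)$-eigenspaces of an orthogonal map, and one of them must be the whole space. Hence $\tau'(\gamma)=\chi(\gamma)\tau(\gamma)$ and $\varepsilon_v\varepsilon_{\gamma v}=\chi(\gamma)$ for a sign $\chi(\gamma)$. The first equation shows that $\chi$ is a homomorphism, and the second that it is compatible.
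\end{proof}

In particular, for free actions in any dimension, the groups paired with a group $\mathcal G$ not containing $-I$ are the groups $\mathcal H\cup-(\mathcal G\setminus\mathcal H)$, where $\mathcal H$ has index $2$ in $\mathcal G$. Next we combine the theorem with central projection, as in \cite{SWcone,CNSW}.

\begin{cor}\label{cor:transfer}
Let $\tau=\sigma\oplus\kappa:\Gamma\to O(d+1)$ be axial, with $\kappa$ compatible. Then the following are equivalent:
\begin{itemize}
\item[(a)] $G$ has an infinitesimally rigid (resp.\ forced rigid) $\tau$-symmetric realisation on $\bS^d$.
\item[(b)] $G$ has an infinitesimally rigid (resp.\ forced rigid) $\tau_0$-symmetric realisation in $\R^d$.
\end{itemize}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:pair}(a) we may replace $\tau$ by $\kappa\tau=\tau_0\oplus1$. Given a realisation as in (a), add a small multiple of the north pole to every point and normalise. This preserves symmetry and rigidity and leaves no point on the equator. By Theorem~\ref{thm:pair}(a) with $\chi=1$ we may then invert the orbits below the equator.

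The $(\tau_0\oplus1)$-symmetric realisations in the open upper hemisphere are the maps $q_v=(p_v,1)/\|(p_v,1)\|$, where $p$ is a $\tau_0$-symmetric realisation in $\R^d$. The formula
\[
\dot q_v=\frac{(u_v,-\langle u_v,p_v\rangle)}{\|(p_v,1)\|}
\]
is an equivariant linear bijection from velocities at $p$ to tangent velocities at $q$. It makes $\langle q_i,\dot q_j\rangle+\langle q_j,\dot q_i\rangle$ a non-zero multiple of $\langle p_i-p_j,u_i-u_j\rangle$. It also matches the trivial motion $Sp+y$ with the trivial motion given by $\left(\begin{smallmatrix}S&y\\-y^T&0\end{smallmatrix}\right)$.
\end{proof}

\begin{rem}
Let $\chi$ be compatible and let $\nu:\Gamma\to O(d-1)$. Apply the corollary to $\chi\oplus\nu\oplus1$, once with the last coordinate line as axis and once with the first. It follows that $\chi\oplus\nu$ and $\chi\oplus\chi\nu$ are paired in $\R^d$. The Euclidean pairings $\cC_s\leftrightarrow\cC_2$ in $\R^2$, and $\cC_s\leftrightarrow\cC_i$ and $\cC_{2v}\leftrightarrow\cC_{2h}$ in $\R^3$, found in \cite{CNSW}, are special cases.
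\end{rem}

\section{Pairs of linear forms}\label{sec:forms}

Let $J$ be a finite set and let $U$ and $U'$ be finite-dimensional complex vector spaces. For each $e\in J$ we are given linear forms $a_e,b_e$ on $U$ and $a'_e,b'_e$ on $U'$. In the applications $U$ will consist of positions and $U'$ of velocities. For $F\subseteq J$ put
\[
L_F=\operatorname{span}\{a_e,b_e:e\in F\},\qquad L'_F=\operatorname{span}\{a'_e,b'_e:e\in F\},
\]
and let $f(F)=\dim L_F$ and $f'(F)=\dim L'_F$. For $x\in U$ define a linear form on $U'$ by
\begin{equation}\label{eq:row}
R_e(x)=b_e(x)\,a'_e+a_e(x)\,b'_e .
\end{equation}
We call $F$ \emph{independent} if the forms $R_e(x)$, $e\in F$, are linearly independent for some $x$. They are then independent for all $x$ in a non-empty Zariski open set, and also over the function field $\C(U)$. The independent sets form a matroid.

A non-empty set $F$ is \emph{tight} if $f(F)=|F|$. For tight $F$ we choose a basis of $L_F$ and set
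\[
\Delta_F(t)=\det(a_e+t_eb_e)_{e\in F}.
\]
If $f'(F)=|F|$ we define $\Delta'_F(t)$ in the same way from $a'_e,b'_e$. These polynomials are determined up to non-zero scalars and have degree at most one in each variable $t_e$.

\subsection{Two lemmas}
The first lemma is a standard consequence of Rado's theorem \cite{Rado}.

\begin{lem}\label{lem:rado}
Let $(a_e,b_e)$, $e\in I$, be pairs of vectors such that, for each $F\subseteq I$, the pairs indexed by $F$ span a space of dimension at least $|F|$. Then one can select a vector from each pair so that the selected vectors are linearly independent. Moreover, some $|I|\times|I|$ minor of the matrix with rows $a_e+t_eb_e$ is a non-zero polynomial in $t$.
\end{lem}

\begin{proof}
The first statement is Rado's theorem. A non-zero minor of the selected vectors is a coefficient of the corresponding minor of $(a_e+t_eb_e)$.
\end{proof}

The second is the direction network form of Dilworth truncation; compare \cite{LY,Whi,ADT}. We include the short proof.

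\begin{lem}\label{lem:slopes}
Let $I\subseteq J$ and suppose that $|F|<f(F)$ for all non-empty $F\subseteq I$. Then the rational functions $\lambda_e=a_e/b_e\in\C(U)$, $e\in I$, are defined and are algebraically independent over $\C$.
\end{lem}

\begin{proof}
Since $f(\{e\})=2$, we have $b_e\ne0$. Fix $g\in I$. The hypothesis of Lemma~\ref{lem:rado} still holds when the pair $(a_g,b_g)$ is listed twice. So there is $t'\in\C$ such that, for all $t$ in a non-empty Zariski open subset of $\C^I$, the forms $a_e-t_eb_e$ ($e\in I$) and $a_g-t'b_g$ are linearly independent. For such $t$, the form $b_g$ is not in the span of the forms $a_e-t_eb_e$. It therefore does not vanish identically on their common kernel $K_t$.

For $t$ in a non-empty Zariski open set this holds for all $g\in I$ at once. As $K_t$ is not a finite union of proper subspaces, it contains a point $x$ with $b_g(x)\ne0$ for all $g$. Then $\lambda(x)=t$. So the map $\lambda$ has dense image in $\C^I$.
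\end{proof}

\subsection{The independence criterion}

\begin{thm}\label{thm:forms}
Suppose that $f'(F)\le f(F)$ for all $F\subseteq J$. Then $J$ is independent if and only if
\begin{itemize}
\item[(P1)] $|F|\le f'(F)$ for all $F\subseteq J$, and
\item[(P2)] there is no tight $F\subseteq J$ for which $\Delta'_F(t)$ is a scalar multiple of $\Delta_F(-t)$.
\end{itemize}
Given \textup{(P1)}, it suffices to check \textup{(P2)} for the minimal tight sets.
\end{thm}

Note that under (P1) every tight set has $f'(F)=|F|$. So $\Delta_F$ and $\Delta'_F$ are both defined, and they are non-zero by Lemma~\ref{lem:rado}.

\begin{proof}
For tight $F$, let $\widehat\Delta_F(s,t)=\det(s_ea_e+t_eb_e)_{e\in F}$ be the homogenisation of $\Delta_F$ in each variable, and define $\widehat\Delta'_F$ similarly. If $x$ is not annihilated by all of $L_F$, then the $|F|$ forms $b_e(x)a_e-a_e(x)b_e$ lie in the hyperplane of $L_F$ consisting of the forms that vanish at $x$. Such $x$ are dense in $U$, so
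\begin{equation}\label{eq:vanish}
\widehat\Delta_F\big(b(x),-a(x)\big)=0\qquad\text{for all }x\in U.
\end{equation}

\emph{Necessity.} Condition (P1) is necessary because $R_e(x)\in L'_F$ for $e\in F$. If $\Delta'_F(t)=\mu\Delta_F(-t)$, then $\widehat\Delta'_F(s,t)=\mu\widehat\Delta_F(s,-t)$. By \eqref{eq:vanish}, the determinant $\widehat\Delta'_F(b(x),a(x))$ of the forms $R_e(x)$, $e\in F$, then vanishes for all $x$. So (P2) is necessary.

\emph{Sufficiency.} Assume (P1), and assume (P2) for the minimal tight sets $C_1,\dots,C_m$. The function $f(F)-|F|$ is submodular and non-negative, so the sets on which it vanishes are closed under unions and intersections. Hence the $C_i$ are pairwise disjoint, and their union $C$ satisfies $|C|\le f'(C)\le f(C)=|C|$. Since also $f'(C_i)=|C_i|$, we obtain
\begin{equation}\label{eq:sum}
L'_C=L'_{C_1}\oplus\dots\oplus L'_{C_m}.
\end{equation}

We claim that each $F=C_i$ is independent. Suppose first that $F=\{e\}$. Then $(a_e,b_e)=(\alpha\eta,\beta\eta)$ and $(a'_e,b'_e)=(\alpha'\eta',\beta'\eta')$ for non-zero forms $\eta,\eta'$, and
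\[
R_e(x)=(\beta\alpha'+\alpha\beta')\,\eta(x)\,\eta'.
\]
The scalar $\beta\alpha'+\alpha\beta'$ is non-zero, since by (P2) the polynomial $\alpha'+\beta't_e$ is not a multiple of the non-zero polynomial $\alpha-\beta t_e$.

Now suppose that $|F|\ge2$. By minimality, Lemma~\ref{lem:slopes} applies to every proper subset of $F$. Let $\mathfrak p$ be the prime ideal of polynomials in $\C[t_e:e\in F]$ that vanish at $(\lambda_e)_{e\in F}$. By the lemma, every non-zero element of $\mathfrak p$ involves all the variables. By \eqref{eq:vanish}, the non-zero polynomial $P(t)=\Delta_F(-t)$ belongs to $\mathfrak p$. Some irreducible factor of $P$ therefore lies in $\mathfrak p$ and involves all the variables. As $P$ has degree at most one in each variable, the cofactor is constant, and $P$ is irreducible. The $\lambda_e$ generate a field of transcendence degree $|F|-1$, so $\mathfrak p$ has height one and $\mathfrak p=(P)$.

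Over $\C(U)$ we have $R_e=b_e\cdot(a'_e+\lambda_eb'_e)$. If $F$ were dependent, then $\Delta'_F(\lambda)=0$, and so $P$ would divide $\Delta'_F$. Since $P$ involves every variable and $\Delta'_F$ has degree at most one in each, the quotient would be constant, contrary to (P2). This proves the claim. By \eqref{eq:sum}, the forms $R_e(x)$, $e\in C$, are a basis of $L'_C$ for generic $x$.

It remains to consider $I=J\setminus C$. This set contains no tight set, so the $\lambda_e$, $e\in I$, are algebraically independent by Lemma~\ref{lem:slopes}. For $F\subseteq I$, the image of $L'_F$ modulo $L'_C$ has dimension
\[
f'(F\cup C)-f'(C)\ge|F\cup C|-|C|=|F|.
\]
Applying Lemma~\ref{lem:rado} in the quotient by $L'_C$, we see that the forms $a'_e+\lambda_eb'_e$, $e\in I$, are linearly independent modulo $L'_C$. Hence $J$ is independent.
\end{proof}

When the two families of forms coincide, the criterion depends only on the linear matroid of the $a_e$ and $b_e$. A \emph{signing} of $F$ is a map $\phi:F\to\{+,-\}$. It selects $a_e$ if $\phi(e)=+$ and $b_e$ if $\phi(e)=-$, and it is \emph{basic} if the $|F|$ selected forms are linearly independent.

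\begin{cor}\label{cor:parity}
Suppose that $U'=U$, $a'_e=a_e$ and $b'_e=b_e$. Then the following are equivalent:
\begin{itemize}
\item[(a)] $J$ is independent.
\item[(b)] The quadratic forms $a_eb_e$, $e\in J$, are algebraically independent.
\item[(c)] $|F|\le f(F)$ for all $F\subseteq J$, and every tight set has two basic signings that differ on an odd number of elements.
\end{itemize}
In \textup{(c)} it suffices to consider the minimal tight sets.
\end{cor}

\begin{proof}
The form $R_e(x)$ is the differential of $a_eb_e$ at $x$, so (a) and (b) are equivalent by the Jacobian criterion. The monomial $\prod_{e\in X}t_e$ occurs in $\Delta_F$ exactly when the signing that is negative precisely on $X$ is basic. Moreover $\Delta_F(t)$ is a multiple of $\Delta_F(-t)$ exactly when the degrees of its monomials all have the same parity. Now apply Theorem~\ref{thm:forms}.
\end{proof}

If the span of the $a_e$ meets the span of the $b_e$ only in $0$, then all basic signings of a tight set have the same number of plus signs. Condition (c) then reads $|F|\le f(F)-1$ for all non-empty $F$, which is Bernstein's theorem \cite[Theorem 3.1]{Ber}.

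\subsection{Testing the criterion}
We use the following result of Chatterjee, Ghosh, Gurjar and Raj \cite[Theorem 1.2]{CGGR}: there is a deterministic polynomial-time algorithm which, given two square matrices over any field, decides whether all of their corresponding principal minors are equal.

\begin{prop}\label{prop:alg}
Let the forms be given by coordinates in a field $\mathbb K$, and suppose that $f'\le f$. Then \textup{(P1)} and \textup{(P2)} can be tested deterministically in polynomially many steps, each operation in $\mathbb K$ counting as one step. If $\operatorname{char}\mathbb K\ne2$, the same is true of condition \textup{(c)} of Corollary~\ref{cor:parity}.
\end{prop}

\begin{proof}
Submodular function minimisation \cite[Chapter 45]{Sch} tests (P1). It also finds, for each $e$, the smallest set $T_e$ minimising $f(F)-|F|$ subject to $e\in F$. Every minimal tight set is one of the $T_e$. The failure of (P2) for a tight set implies its failure for a minimal tight set inside it. Over $\C$ this is part of Theorem~\ref{thm:forms}. Over any field it follows because, for tight sets $F_1\subseteq F$, the matrices are block triangular, so $\Delta_{F_1}$ and $\Delta'_{F_1}$ are the factors of $\Delta_F$ and $\Delta'_F$ in the variables indexed by $F_1$. It is therefore enough to test (P2) for the tight sets $F=T_e$.

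Find a basic signing of $F$ by matroid intersection \cite[Chapter 41]{Sch}. Exchanging $a_g$ with $b_g$ and $a'_g$ with $b'_g$ does not affect whether $\widehat\Delta'_F(s,t)$ is a multiple of $\widehat\Delta_F(s,-t)$. So we may assume that the $a_g$, $g\in F$, are a basis of $L_F$. If the $a'_g$ are dependent, then $\Delta'_F(0)=0\ne\Delta_F(0)$, and (P2) holds for $F$. Otherwise write $b=Ma$ and $b'=M'a'$ for square matrices $M,M'$. With $T=\operatorname{diag}(t_g)$ we have $\Delta_F=\det(I+TM)$ and $\Delta'_F=\det(I+TM')$. So (P2) fails for $F$ exactly when $M'$ and $-M$ have equal principal minors, which the algorithm of \cite{CGGR} decides.

The translation of (P2) into the parity condition, given in the proof of Corollary~\ref{cor:parity}, is valid whenever $1\ne-1$ in $\mathbb K$.
\end{proof}

\section{Forced-symmetric infinitesimal rigidity}\label{sec:forced}

\subsection{Parity-sparsity}
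Fix a representation $\tau_0:\Gamma\to O(2)$. Let $G^\pm$ consist of two disjoint copies of $G$, with vertex set $V\times\{+,-\}$, and let $\Gamma$ act on it by
\[
\gamma(v,s)=(\gamma v,\ s\det\tau_0(\gamma)).
\]
Thus the reflections exchange the two copies. For each $e\in E_0$ fix a representative edge $ij$. The \emph{lifts} $e^+$ and $e^-$ of $e$ are the orbits of the two copies of $ij$ in $G^\pm$. They may coincide.

A set $H$ of lifts determines a $\Gamma$-invariant spanning subgraph of $G^\pm$. Let $c(H)$ be the number of orbits of components $K$ of this subgraph such that no element of $\Gamma_K$ acts as a non-trivial rotation. For $F\subseteq E_0$ put
\[
r(H)=c(\emptyset)-c(H),\qquad f(F)=r(\{e^+,e^-:e\in F\}).
\]
A signing $\phi$ of $F$ is \emph{basic} if $r(\{e^{\phi(e)}:e\in F\})=|F|$. Lemma~\ref{lem:model} below shows that this agrees with the notation of Section~\ref{sec:forms}. We say that $F\subseteq E_0$ is \emph{parity-sparse} if
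\begin{itemize}
\item[(i)] $|F'|\le f(F')$ for all $F'\subseteq F$, and
\item[(ii)] every non-empty $F'\subseteq F$ with $|F'|=f(F')$ has two basic signings that differ on an odd number of elements.
\end{itemize}
This definition uses only the action of $\Gamma$ on $G$ and the knowledge of which elements act as reflections and which as non-trivial rotations.

Let $W$ be the real vector space of $\tau_0$-symmetric maps $V\to\R^2$, and let $U=W\otimes\C$. For $x:V\to\C^2$ define a function $\hat x$ on $V\times\{+,-\}$ by $\hat x(v,\pm)=x_v^1\pm\mathrm i\,x_v^2$. For $e\in E_0$ with representative $ij$, set
\begin{equation}\label{eq:ab}
a_e(x)=\hat x(i,+)-\hat x(j,+),\qquad b_e(x)=\hat x(i,-)-\hat x(j,-).
\end{equation}
Extending the inner product bilinearly, we have
\begin{equation}\label{eq:factor}
2\langle p_i-p_j,u_i-u_j\rangle=b_e(p)a_e(u)+a_e(p)b_e(u).
\end{equation}

\begin{lem}\label{lem:model}
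Associate $a_e|_U$ with $e^+$ and $b_e|_U$ with $e^-$. Then $\dim U=c(\emptyset)$, and the forms associated with a set $H$ of lifts span a space of dimension $r(H)$.
\end{lem}

\begin{proof}
Identify $\R^2$ with $\C$, taking one of the mirrors (if there are any) as the real axis. Then $\tau_0(\gamma)$ is $z\mapsto\omega(\gamma)z$ or $z\mapsto\omega(\gamma)\bar z$ for a root of unity $\omega(\gamma)$. The map $x\mapsto\hat x$ identifies $U$ with the space of functions satisfying
\begin{equation}\label{eq:equiv}
\hat x(\gamma(v,s))=\omega(\gamma)^{s'}\,\hat x(v,s),\qquad s'=s\det\tau_0(\gamma),
\end{equation}
for all $\gamma$ and $(v,s)$. If such a function takes equal values at the ends of an edge of $G^\pm$, then it does so for the whole orbit of that edge. Hence the common kernel of the forms associated with $H$ consists of the solutions of \eqref{eq:equiv} that are constant on the components of the subgraph determined by $H$.

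Such a solution is specified by its value on one component $K$ in each orbit, and the only restriction is \eqref{eq:equiv} for $\gamma\in\Gamma_K$. These elements preserve each copy of $G$, so they act as rotations. The value is arbitrary if all of them act trivially, and it is zero otherwise. So the kernel has dimension $c(H)$. Taking $H=\emptyset$ gives $\dim U$, and the lemma follows.
\end{proof}

\subsection{All axial groups}

\begin{thm}\label{thm:main}
Let $\tau=\sigma\oplus\kappa:\Gamma\to O(3)$ be axial, with $\kappa$ compatible, and let $\chi$ be a compatible sign character. Suppose that some $\tau_0$-symmetric map $V\to\R^2$ affinely spans the plane. Then the following are equivalent:
\begin{itemize}
\item[(a)] $G$ has a forced rigid $\tau$-symmetric realisation on $\bS^2$.
\item[(b)] $G$ has a forced rigid $\chi\tau$-symmetric realisation on $\bS^2$.
\item[(c)] $G$ has a forced rigid $\tau_0$-symmetric realisation in $\R^2$.
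\item[(d)] $E_0$ contains a parity-sparse set of size $c(\emptyset)-\ell(\tau_0)$.
\end{itemize}
Moreover, for generic $p\in W$, a set of edge orbits imposes independent constraints on the $\tau_0$-symmetric velocities if and only if it is parity-sparse. For fixed $\tau$, condition \textup{(d)} can be decided in deterministic polynomial time.
\end{thm}

\begin{proof}
The equivalence of (a), (b) and (c) follows from Theorem~\ref{thm:pair} and Corollary~\ref{cor:transfer}.

For $p,u\in W$, equation \eqref{eq:motion} is the same for all edges in an orbit. By \eqref{eq:factor}, the equation for $e\in E_0$ is $R_e(p)(u)=0$, with $R_e$ as in \eqref{eq:row} for $U'=U$, $a'_e=a_e$ and $b'_e=b_e$. (These are the rows of the orbit matrix of \cite{SWorbit}.) Since $W$ is Zariski dense in $U$, a set of these constraints is independent for generic $p\in W$ exactly when it is independent in the sense of Section~\ref{sec:forms}. By Corollary~\ref{cor:parity} and Lemma~\ref{lem:model}, this happens exactly when the set is parity-sparse.

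A generic $p\in W$ spans the plane. For spanning $p$, the constraints have rank at most $\dim W-\ell(\tau_0)=c(\emptyset)-\ell(\tau_0)$, with equality if and only if $(G,p)$ is forced rigid. So (c) and (d) are equivalent.

For the last statement, fix a finite field $\mathbb K$ of odd characteristic whose multiplicative group contains a copy of the cyclic group generated by the $\omega(\gamma)$. Define a space of $\mathbb K$-valued functions by \eqref{eq:equiv}, and forms on it by \eqref{eq:ab}. The proof of Lemma~\ref{lem:model} shows that these forms again have rank function $r$. So Proposition~\ref{prop:alg} tests parity-sparsity in polynomial time. As the parity-sparse sets are the independent sets of a matroid, the greedy algorithm finds a largest one.
\end{proof}

Taking $\kappa=1$, the theorem covers every action of every finite point group in the plane. On the sphere it covers every free action of an axial group. This includes $\cC_{kv}$, $\cD_k$ and $\cD_{kd}$ for even $k$, and $\cD_{kh}$ for all $k\ge2$, whose Euclidean groups are dihedral with an even number of rotations.

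\subsection{Combinatorial consequences for free actions}
Suppose that $\Gamma$ acts freely on $V$ and that $\tau_0$ is faithful. The quotient of $G^\pm$ is then described by a gain graph $D$ with vertices $v^+$ and $v^-$ for $v\in V_0$. An edge $e$ of $G_0$ from $u$ to $v$ with gain $\gamma$ has two lifts with gain $\gamma$. They join $u^\pm$ to $v^\pm$ if $\gamma$ is a rotation, and $u^\pm$ to $v^\mp$ if $\gamma$ is a reflection. In this setting Theorem~\ref{thm:main} takes the form of a Laman-type theorem.

\begin{cor}\label{cor:dihedral}
Let $\Gamma=\cC_{kv}$, with any $k\ge2$, act freely on $V$. Then $G$ has a forced rigid symmetric realisation in $\R^2$ if and only if $G_0$ has a set $F$ of $2|V_0|$ edges in which every non-empty connected subset $F'$ satisfies the following conditions.
\begin{itemize}
\item[(i)] $|F'|\le2|V(F')|-3$ if $F'$ is balanced, $|F'|\le2|V(F')|-1$ if its gain group is cyclic, and $|F'|\le2|V(F')|$ in all cases.
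\item[(ii)] If $|F'|=2|V(F')|$, then there are two ways to choose one lift of each edge of $F'$, differing on an odd number of edges, with the following property. Each component of the resulting graph on $V(F')\times\{+,-\}$ contains exactly one cycle, and this cycle is unbalanced.
\end{itemize}
\end{cor}

\begin{proof}
Here $c(H)$ is the number of balanced components of the spanning subgraph of $D$ with edge set $H$. In particular $c(\emptyset)=2|V_0|$, and $\ell(\tau_0)=0$. The function $f$ is additive over components. So its bound need only be imposed on connected sets, and minimal tight sets are then connected. Let $F'$ be connected, with $n$ vertices.

If the gain group of $F'$ has no reflection, then the preimage of $F'$ in $D$ has two components, and each contains one lift of every edge. We have $f(F')=2n-2$ if $F'$ is balanced and $f(F')=2n$ otherwise. If $F'$ is tight, every basic signing puts exactly $|F'|/2$ edges in each component, so any two differ on an even number of edges. Hence parity-sparsity requires exactly that $|F'|\le f(F')-1$.

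If the gain group is generated by one reflection, then the preimage is connected and balanced, so $f(F')=2n-1$. A tight set of this kind has odd size, and it has a basic signing by Lemma~\ref{lem:rado}. Exchanging the two copies of $G$ preserves $r$, so the opposite signing is basic as well. The parity condition is therefore automatic.

In the remaining case the preimage is connected and unbalanced, so $f(F')=2n$. For a tight set, a signing is basic exactly when the chosen $2n$ edges leave no balanced component on the $2n$ vertices. This is the property in (ii).
\end{proof}

Condition (i) is the count of \cite{JKT}. Their theorem shows that for odd $k$ it implies (ii). The smallest example shows how the parity of $k$ enters.

\begin{ex}
Let $G_0$ consist of four edges $e_1,\dots,e_4$ from $u$ to $v$, whose gains send $z$ to $z$, $\omega z$, $\bar z$ and $\omega\bar z$, where $\omega\ne1$ is a $k$th root of unity. Condition (i) holds, and (ii) applies only to the whole edge set. The signing $(+,+,+,-)$ is basic. Up to reversing all signs, there are four signings with an even number of minus signs. Of these, $(+,+,+,+)$ misses $u^-$, $(+,+,-,-)$ misses $v^-$, and $(+,-,+,-)$ gives a balanced $4$-cycle. The last one, $(+,-,-,+)$, gives a $4$-cycle whose gain is the rotation $\omega^{\pm2}$. So $G$ has a forced rigid realisation if and only if $\omega\ne-1$. The exception is Bottema's mechanism, one of the counterexamples to the counts in \cite{JKT}.
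\end{ex}

\section{Incidental symmetry}\label{sec:incidental}

In this section $\Gamma$ is abelian and $\tau_0:\Gamma\to O(2)$ is faithful, so that $\tau_0(\Gamma)$ is $\cC_k$, $\cC_s$ or $\cC_{2v}$. We assume that at most one vertex is fixed by a non-trivial rotation. This is necessary for an injective realisation to exist.

Following \cite{ST}, for each character $\rho:\Gamma\to\C^*$ we consider the space
\[
U^\rho=\{u:V\to\C^2\ :\ u_{\gamma v}=\rho(\gamma)\tau_0(\gamma)u_v\text{ for all }\gamma,v\}.
\]
We use the notation of Section~\ref{sec:forms} with $U'=U^\rho$, where the forms on both spaces are given by \eqref{eq:ab}, and we write $f^\rho$ and $\Delta^\rho_F$ for $f'$ and $\Delta'_F$. For a subgroup $\Lambda\le\Gamma$, let $m_\rho(\Lambda)$ be the dimension of the subspace of $\C^2$ fixed by $\rho(\gamma)\tau_0(\gamma)$ for all $\gamma\in\Lambda$.

\begin{lem}\label{lem:compare}
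Let $F\subseteq E_0$, and let $G_F$ be the spanning subgraph of $G$ formed by the orbits in $F$. Then
\[
f^\rho(F)=\sum_v m_\rho(\Gamma_v)-\sum_K m_\rho(\Gamma_K),
\]
where $v$ and $K$ run over orbit representatives of the vertices and the components of $G_F$. Moreover $f^\rho(F)\le f(F)$.
\end{lem}

\begin{proof}
The first sum is $\dim U^\rho$. The second is the dimension of the space of $u\in U^\rho$ that are constant on the components of $G_F$, which is the common kernel of the forms indexed by $F$. This proves the formula, and $\rho=1$ gives $f$.

Put $\delta(\Lambda)=m_\rho(\Lambda)-m_1(\Lambda)$. If $\Lambda$ contains a non-trivial rotation, then $m_1(\Lambda)=0$, so $\delta(\Lambda)\ge0$. Otherwise $\Lambda$ is trivial or generated by a reflection, and $\delta(\Lambda)=0$ because the negative of a reflection of the plane is again a reflection. Now
\[
f^\rho(F)-f(F)=\sum_v\delta(\Gamma_v)-\sum_K\delta(\Gamma_K).
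\]
The first sum vanishes unless some vertex $o$ is fixed by a non-trivial rotation. In that case $o$ is unique, so it is fixed by $\Gamma$, and so is its component. The first sum is then $\delta(\Gamma)$, which also occurs as a term of the second. Since every term of the second sum is non-negative, $f^\rho(F)\le f(F)$ in both cases.
\end{proof}

We call $F\subseteq E_0$ \emph{$\rho$-admissible} if $|F'|\le f^\rho(F')$ for all $F'\subseteq F$, and no non-empty $F'\subseteq F$ with $|F'|=f(F')$ has $\Delta^\rho_{F'}(t)$ equal to a scalar multiple of $\Delta_{F'}(-t)$. Put $\ell^\rho=m_\rho(\Gamma)+1$ if $\rho=\det\tau_0$, and $\ell^\rho=m_\rho(\Gamma)$ otherwise.

\begin{thm}\label{thm:incidental}
Let $\tau$, $\chi$ and $G$ be as in Theorem~\ref{thm:main}. Suppose that $\Gamma$ is abelian, that $\tau_0$ is faithful, and that at most one vertex is fixed by an element acting as a non-trivial rotation under $\tau_0$. Then the following are equivalent:
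\begin{itemize}
\item[(a)] $G$ has an infinitesimally rigid $\tau$-symmetric realisation on $\bS^2$.
\item[(b)] $G$ has an infinitesimally rigid $\chi\tau$-symmetric realisation on $\bS^2$.
\item[(c)] $G$ has an infinitesimally rigid $\tau_0$-symmetric realisation in $\R^2$.
\item[(d)] For every character $\rho$, the set $E_0$ contains a $\rho$-admissible set of size $\dim U^\rho-\ell^\rho$.
\end{itemize}
For fixed $\tau$, condition \textup{(d)} can be decided deterministically with polynomially many operations in a fixed cyclotomic field.
\end{thm}

\begin{proof}
Section~\ref{sec:pair} again gives the equivalence of (a), (b) and (c). Let $p\in W$ span the plane. The space of complex infinitesimal motions of $(G,p)$ and its subspace of trivial motions are $\Gamma$-invariant. As $\Gamma$ is abelian, each is the direct sum of its intersections with the spaces $U^\rho$.

For a skew-symmetric $2\times2$ matrix $S$ we have $S\tau_0(\gamma)=\det\tau_0(\gamma)\cdot\tau_0(\gamma)S$. So $Sp+y$ lies in $U^\rho$ exactly when $y$ is fixed by $\rho\tau_0$ and either $S=0$ or $\rho=\det\tau_0$. The trivial motions in $U^\rho$ thus form a space of dimension $\ell^\rho$. For $u\in U^\rho$, replacing an edge by its image under $\gamma$ multiplies the left side of \eqref{eq:motion} by $\rho(\gamma)$. By \eqref{eq:factor}, the motions in $U^\rho$ are therefore the common kernel of the forms $R_e(p)$, $e\in E_0$.

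It follows that $(G,p)$ is infinitesimally rigid if and only if, for every $\rho$, these forms have their largest possible rank $\dim U^\rho-\ell^\rho$. A generic $p\in W$ maximises all of the ranks simultaneously. By Lemma~\ref{lem:compare} and Theorem~\ref{thm:forms}, the generic rank for $\rho$ is the largest size of a $\rho$-admissible set. Hence (c) and (d) are equivalent.

In the coordinates $\hat x$, all the forms have coefficients in the field generated by the $\omega(\gamma)$ and the values of the characters. The last statement now follows from Proposition~\ref{prop:alg} and the greedy algorithm.
\end{proof}

If $\tau$ is faithful and $-I\notin\tau(\Gamma)$, then $\tau_0$ is faithful. So the theorem applies to the first three families of pairs in Theorem~\ref{thm:source}, for all $k$, and to $\cC_{2v}\leftrightarrow\cD_2$. The next example shows why the criterion involves arithmetic.

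\begin{ex}
Let $\Gamma=\mathbb Z_k$, with $1$ acting as the rotation $\zeta=\exp(2\pi\mathrm i/k)$, and let $\rho(1)=\zeta^j$. Let $G_0$ have one free vertex $v$ and two loops with gains $g$ and $h$. Write $z=\hat x(v,+)$ and $w=\hat x(v,-)$. The loop $g$ gives the forms $(1-\zeta^g)z$ and $(1-\zeta^{-g})w$ on $U$, and the forms $(1-\zeta^{(j+1)g})z$ and $(1-\zeta^{(j-1)g})w$ on $U^\rho$. The set $F=\{g,h\}$ is tight. Assume that it satisfies the counts. Expanding the two $2\times2$ determinants shows that it fails to be $\rho$-admissible exactly when
\[
\sin\tfrac{(j+1)g\pi}{k}\,\sin\tfrac{(j-1)h\pi}{k}=\sin\tfrac{(j-1)g\pi}{k}\,\sin\tfrac{(j+1)h\pi}{k}.
\]
This holds for $(k,j,g,h)=(8,4,1,3)$, which is the infinitesimally flexible framework $K_{4,4}$ on a regular octagon.
\end{ex}

\section{Further work}

\noindent 1. \emph{Polyhedral groups.} Theorem~\ref{thm:pair} applies to $\mathcal T_d\leftrightarrow\mathcal O$, but Theorem~\ref{thm:main} does not, because the factorisation \eqref{eq:factor} relies on an invariant axis. We have no combinatorial characterisation for the seven polyhedral groups. It is natural to ask whether, for free actions, the only obstructions are the bound $|F|\le2|V(F)|$ and the dependencies in subgraphs with axial gain group.

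\medskip
\noindent 2. \emph{Incidental symmetry.} Dihedral groups of order at least $6$ have irreducible representations of degree two. In the corresponding blocks an edge orbit generally contributes two rows, and Theorem~\ref{thm:forms} does not apply. For cyclic groups, Theorem~\ref{thm:incidental} decides each instance, but we have not determined whether it reduces to the counts of \cite{Ike,IT,LS2} for every odd order.

\medskip
\noindent 3. \emph{Crystallographic groups.} Corollary~\ref{cor:parity} applies to any family of plane frameworks whose edge vectors depend linearly on the parameters. This includes frameworks with wallpaper symmetry and a flexible lattice. It would be useful to express the function $f$ in terms of gain graphs for these groups, and to compare the outcome with \cite{Ber,EKS}.

\begin{thebibliography}{99}

\bibitem{ADT} D. Antolini, S. Dewar and S. Tanigawa, \emph{Dilworth truncations and Hadamard products of linear spaces}, arXiv:2508.04798.

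\bibitem{Ber} D. I. Bernstein, \emph{Generic symmetry-forced infinitesimal rigidity: translations and rotations}, SIAM Journal on Applied Algebra and Geometry, 6 (2022); arXiv:2003.10529.

\bibitem{Cap} J. Capco, M. Gallet, G. Grasegger, C. Koutschan, N. Lubbes and J. Schicho, \emph{The number of realizations of a Laman graph}, SIAM Journal on Applied Algebra and Geometry, 2 (2018) 94--125.

\bibitem{CGGR} A. Chatterjee, S. Ghosh, R. Gurjar and R. Raj, \emph{Characterizing and testing principal minor equivalence of matrices}, Proceedings of STOC 2025; arXiv:2410.01961.

\bibitem{CNSW} K. Clinch, A. Nixon, B. Schulze and W. Whiteley, \emph{Pairing symmetries for Euclidean and spherical frameworks}, arXiv:1906.00578.

\bibitem{CS} J. Conway and D. Smith, On Quaternions and Octonions, A K Peters, 2003.

\bibitem{DGKN} S. Dewar, G. Grasegger, E. Kastis and A. Nixon, \emph{Quotient graphs of symmetrically rigid frameworks}, Documenta Mathematica, 29 (2024) 561--595.

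\bibitem{DLM} S. Dewar, A. La Porta, R. Monks, A. Nixon, K. Stokes and J. Vermant, \emph{Rigidity on compact surfaces through hyperbolic symmetries}, arXiv:2607.05023.

\bibitem{EKS} J. Esson, E. Kastis and B. Schulze, \emph{Orientation-reversing crystallographic rigidity}, arXiv:2502.14392.

\bibitem{Ike} R. Ikeshita, \emph{Infinitesimal rigidity of symmetric frameworks}, Master's thesis, University of Tokyo, 2015.

\bibitem{IT} R. Ikeshita and S. Tanigawa, \emph{Count matroids of group-labeled graphs}, Combinatorica, 38 (2018) 1101--1127.

\bibitem{JKT} T. Jord\'an, V. Kaszanitzky and S. Tanigawa, \emph{Gain-sparsity and symmetry-forced rigidity in the plane}, Discrete and Computational Geometry, 55 (2016) 314--372.

\bibitem{Lam} G. Laman, \emph{On graphs and rigidity of plane skeletal structures}, Journal of Engineering Mathematics, 4 (1970) 331--340.

\bibitem{LS1} A. La Porta and B. Schulze, \emph{Rigidity of symmetric frameworks with non-free group actions on the vertices}, arXiv:2407.13612.

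\bibitem{LS2} A. La Porta and B. Schulze, \emph{Generic infinitesimal rigidity for rotational groups in the plane}, arXiv:2410.07931.

\bibitem{LY} L. Lov\'asz and Y. Yemini, \emph{On generic rigidity in the plane}, SIAM Journal on Algebraic and Discrete Methods, 3 (1982) 91--98.

\bibitem{MT} J. Malestein and L. Theran, \emph{Frameworks with forced symmetry I: reflections and rotations}, Discrete and Computational Geometry, 54 (2015) 339--367.

\bibitem{NS} A. Nixon and B. Schulze, \emph{Symmetry-forced rigidity of frameworks on surfaces}, Geometriae Dedicata, 182 (2016) 163--201.

\bibitem{PG} H. Pollaczek-Geiringer, \emph{\"Uber die Gliederung ebener Fachwerke}, ZAMM, 7 (1927) 58--72.

\bibitem{Rado} R. Rado, \emph{A theorem on independence relations}, Quarterly Journal of Mathematics, 13 (1942) 83--89.

\bibitem{Sch} A. Schrijver, Combinatorial Optimization: Polyhedra and Efficiency, Springer, 2003.

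\bibitem{ST} B. Schulze and S. Tanigawa, \emph{Infinitesimal rigidity of symmetric bar-joint frameworks}, SIAM Journal on Discrete Mathematics, 29 (2015) 1259--1286.

\bibitem{SWorbit} B. Schulze and W. Whiteley, \emph{The orbit rigidity matrix of a symmetric framework}, Discrete and Computational Geometry, 46 (2011) 561--598.

\bibitem{SWcone} B. Schulze and W. Whiteley, \emph{Coning, symmetry and spherical frameworks}, Discrete and Computational Geometry, 48 (2012) 622--657.

\bibitem{Whi} W. Whiteley, \emph{Some matroids from discrete applied geometry}, in Matroid Theory, Contemporary Mathematics 197, AMS, 1996, 171--311.

\end{thebibliography}

\end{document}
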